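\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\crefname{assumption}{assumption}{assumptions}
\Crefname{assumption}{Assumption}{Assumptions}

\newcommand{\B}{\mathbf B}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\st}{\preceq_{\mathrm{st}}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\title[Two Moments and a Tail]{Two Moments and a Tail for Nonnegative Additive Statistics on Banach Spaces}
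\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B11; Secondary 60A10, 60E07, 60E15}

\begin{document}

\begin{abstract}
In any separable Banach space, a nonnegative statistic of centered laws with finite \(p\)th moment that adds across independent risks is zero if \(p<2\), and is the expectation of a continuous quadratic form if \(p\geq2\). On an arbitrary rearrangement-invariant domain between some \(L^p\) and \(L^1\), the only further possibility is a tail term that is linear in the law. Without any sign condition, the Borel additive statistics on these domains are the finite sums of cumulants.
\end{abstract}

\maketitle

\citet{whitmeyer2026} proves that a statistic of centered real random variables in \(L^p\), if additive under convolution and monotone in convex order, is zero for \(p<2\) and a multiple of variance for \(p\geq2\). We strengthen this theorem in three directions at once. Risks may take values in any separable Banach space, so they may be income streams or price paths. The domain need not be an \(L^p\) space. And monotonicity is reduced to a single comparison: no centered risk has a smaller value than the sure outcome zero.

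Every such statistic is the expectation of a continuous quadratic form plus a tail term, and the quadratic form can be nonzero exactly when the domain lies in \(L^2\). The tail term vanishes on \(L^p\). On weak \(L^p\) it need not vanish, even under convex-order monotonicity. We obtain this from a result with no sign condition: an additive statistic that is bounded below by some Borel function is a finite sum of cumulants plus a tail term.

The characterization of variance by convex order goes back to \citet{pomattoStrackTamuz2020}. On the real line, \citet{mattner1999,mattner2004} characterizes linear combinations of cumulants under a continuity hypothesis, and \citet{delaCerda2026} gives an elementary proof for continuous functions of finitely many moments. For first-order dominance, \citet{muPomattoStrackTamuz2024} classify the monotone additive statistics of bounded real risks, \citet{whitmeyerMulti2026} treats bounded risks in \(\R^d\), and \citet{fritzMuTamuz2026} treat \(L^p\) and give examples of statistics that measure tails. We borrow the stacking of small risks from \citet{fritzMuTamuz2026} and \citet{whitmeyer2026}, and the use of convolution quotients from \citet{ruzsaSzekely1983} and \citet{mattner1999}. The quotient method is finite-dimensional. Our main work is the passage to infinite dimensions and to general tails, by finite differences and resampling.

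\section{Setup and main results}

Let \(\B\neq\{0\}\) be a separable real Banach space with norm \(|\cdot|\). Write \(\mathcal L(X)\) for the law of \(X\), write \(\lVert X\rVert_k\coloneqq(\E|X|^k)^{1/k}\), and let \(\delta_x\) be the point mass at \(x\). A random vector is \textit{simple} if it takes finitely many values. Probability spaces are enlarged whenever necessary.

The letters \(\xi\) and \(\zeta\) denote finite nonnegative random variables, and \(L^p\) is the class of those with \(\E[\xi^p]<+\infty\). In particular, \(L^0\) contains all of them. Write \(\zeta\st\xi\) if \(\Prob(\zeta>t)\leq\Prob(\xi>t)\) for every \(t\). Let \(\Pi_u\) be Poisson with mean \(u\), and put
\[
\xi[u]\coloneqq\xi_1+\cdots+\xi_{\Pi_u},
\]
where the \(\xi_i\) are copies of \(\xi\), independent of each other and of \(\Pi_u\). A domain is specified by a class \(L\) of nonnegative random variables.

\begin{assumption}\label{ass:domain}
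The class \(L\) has the following properties.
\begin{enumerate}
\item[(i)] If \(\xi,\xi'\in L\), with any joint law, and \(\zeta\st\xi+\xi'\), then \(\zeta\in L\).
\item[(ii)] If all moments of \(\xi\) are finite, then \(\xi\in L\).
\item[(iii)] If \(\xi\in L\), then \(\xi[1]\in L\).
\end{enumerate}
\end{assumption}

No norm or topology on \(L\) is assumed. Condition (iii), known as the Kruglov property \citep{braverman1994}, follows from (i) whenever \(L^p\subseteq L\subseteq L^1\) for some finite \(p\) (\Cref{prop:domains}). So the assumption covers every rearrangement-invariant Banach function space that contains some \(L^p\), including the Orlicz, Lorentz, and Marcinkiewicz spaces that do. It also covers \(L^p\) for \(0\leq p<1\) and \(\bigcap_pL^p\), because \(\E[\xi[1]^p]\leq\E[\Pi_1^{p+1}]\E[\xi^p]\) for \(p>0\).

A \textit{risk} is a \(\B\)-valued random variable \(X\) with \(|X|\in L\). Let \(\mathcal P\) be the set of laws of risks and, when \(L\subseteq L^1\), let \(\mathcal P_0\) be the set of those with mean zero. A \textit{statistic} is a real-valued map on one of these sets, and we abbreviate \(\Phi(\mathcal L(X))\) to \(\Phi(X)\). It is \textit{additive} if \(\Phi(X+Y)=\Phi(X)+\Phi(Y)\) for independent \(X\) and \(Y\). It is \textit{affine} if \(\Phi(t\mu+(1-t)\nu)=t\Phi(\mu)+(1-t)\Phi(\nu)\) for \(t\in[0,1]\).

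A \textit{tail term} is a statistic on \(\mathcal P\) that is additive, affine, and zero on bounded risks. The last two properties imply that it takes the same value at \(X\) and at \(X\mathbf 1_{\{|X|>n\}}\), for every \(n\). We say that \(L\) has \textit{slack} if for every \(\zeta\in L\) there is a \(\xi\in L\) with \(\Prob(\zeta>t)=o(\Prob(\xi>t))\) as \(t\to+\infty\).

\begin{theorem}\label{thm:nonnegative}
Let \(L\subseteq L^1\) satisfy \Cref{ass:domain}. A statistic \(R\) on \(\mathcal P_0\) is additive and nonnegative if and only if
\[
R(X)=\E[q(X)]+S(X),
\]
where \(S\) is a nonnegative tail term and \(q\) is a continuous nonnegative quadratic form on \(\B\), with \(q=0\) unless \(L\subseteq L^2\). Both \(q\) and \(S\) are unique. If \(L\) has slack, then \(S=0\).
\end{theorem}

Write \(X\cx Y\) if \(\E[\varphi(X)]\leq\E[\varphi(Y)]\) for every Lipschitz convex \(\varphi\colon\B\to\R\). Since \(0\cx X\) for centered \(X\), an additive statistic on \(\mathcal P_0\) that is monotone in this order is nonnegative. The case \(\B=\R\) of the next corollary therefore contains \citet[Theorem~1]{whitmeyer2026}.

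\begin{corollary}\label{cor:dichotomy}
Let \(L=L^p\) with \(1\leq p<+\infty\), and let \(R\) be a nonnegative additive statistic on \(\mathcal P_0\). If \(p<2\), then \(R=0\). If \(p\geq2\), then \(R(X)=\E[q(X)]\) for a continuous nonnegative quadratic form \(q\). In both cases, \(R\) is monotone in convex order.
\end{corollary}

On a Hilbert space, for example, the statistics for \(p\geq2\) are the maps \(X\mapsto\E\langle AX,X\rangle\) with \(A\) bounded and positive semidefinite.

Dropping the sign condition admits cumulants of other orders. Let \(T\) be a bounded symmetric \(k\)-linear form on \(\B\). When \(\E|X|^k<+\infty\), define
\[
\kappa_T(X)\coloneqq\sum_{\pi}(-1)^{\#\pi-1}(\#\pi-1)!\,\E\left[T(X_{\pi(1)},\ldots,X_{\pi(k)})\right].
\]
Here \(\pi\) ranges over the partitions of \(\{1,\ldots,k\}\), \(\pi(j)\) is the block containing \(j\), and distinct blocks index independent copies of \(X\). On a finite-dimensional subspace, \(\kappa_T\) is a linear combination of the usual joint cumulants of order \(k\). It is continuous for \(\lVert\cdot\rVert_k\), so approximation by simple risks shows that it is additive. Give \(\mathcal P\) the topology of weak convergence. If \(L\subseteq L^k\), then \(\kappa_T\) is Borel on \(\mathcal P\), being a finite sum of integrals against products of the law.

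\begin{assumption}\label{ass:statistic}
The statistic \(\Phi\colon\mathcal P\to\R\) is additive, and \(\Phi\geq b\) for some Borel function \(b\colon\mathcal P\to\R\).
\end{assumption}

Both nonnegative and Borel additive statistics satisfy this assumption. Some such condition is needed to exclude discontinuous additive functions of the mean.

\begin{theorem}\label{thm:decomposition}
Under \Cref{ass:domain,ass:statistic}, there are an integer \(r\geq0\) with \(L\subseteq L^r\), bounded symmetric \(k\)-linear forms \(T_k\) for \(1\leq k\leq r\), and a tail term \(S\) such that
\[
\Phi=\kappa_{T_1}+\cdots+\kappa_{T_r}+S.
\]
If \(L\) has slack or \(\Phi\) is Borel, then \(S=0\). In particular, the Borel additive statistics on \(\mathcal P\) are exactly the sums \(\kappa_{T_1}+\cdots+\kappa_{T_r}\) with \(L\subseteq L^r\).
\end{theorem}

Our last corollary says that an additive evaluation on \(L^p\) that weakly prefers the mean of a risk to the risk itself is of mean-variance form.

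\begin{corollary}\label{cor:certainty-equivalent}
Let \(L=L^p\) with \(1\leq p<+\infty\), and let \(C\) be an additive statistic on \(\mathcal P\) with \(C(X)\leq C(\E[X])\) for every risk \(X\). Put \(a(x)\coloneqq C(\delta_x)\). Then
\[
C(X)=a(\E[X])-\E[q(X-\E[X])]
\]
for a continuous nonnegative quadratic form \(q\), which is zero if \(p<2\).
\end{corollary}

\section{Proof intuition}

Nearly all of the work goes into \Cref{thm:decomposition}. We identify the statistic on simple risks, subtract the resulting formula, and study what remains.

\emph{Small risks have small values.} If they did not, we could add up infinitely many of them and produce subsums whose values no Borel function bounds (\Cref{lem:stacking}). This gives continuity at zero only. A risk differs from a simple approximation by a small error, but the error depends on the approximation, so additivity does not separate the two.

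\emph{Only finitely many conditional moments matter.} Consider a small risk plus a finite-dimensional risk that may depend on it. Replace the second by another with the same conditional moments up to some order. \Cref{lem:background} shows that the two sums have the same law after we add a small independent risk to each and a common background risk to both. One consequence is that \(\Phi\) is a sum of cumulants on simple risks (\Cref{lem:calibration}). Call the remainder \(D\).

\emph{The remainder is almost a polynomial.} By additivity, a high-order finite difference of \(D\) compares the values of two long independent sums. Shuffling their terms at random makes their conditional moments match. So the difference is small, with a bound that does not depend on the dimension (\Cref{lem:differences}).

\emph{Resampling removes the dependence.} We hide the approximation error among many independent copies of itself. Their sum reveals little about the simple risk, which is then close to a simple risk independent of the sum. A bounded function that is almost a polynomial is almost constant, so this replacement barely changes \(D\). Hence \(D\) is small on every risk whose far tail is thin, however large the risk is otherwise (\Cref{lem:thin-tails}).

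\emph{Tails enter linearly.} An algebraic identity then lets us replace a law by the associated compound Poisson law without changing \(D\) (\Cref{lem:poisson}). That operation turns mixtures into convolutions, so \(D\) is affine.

\section{Proof of the decomposition}

\Cref{ass:domain,ass:statistic} are in force throughout this section. Products and powers of measures denote convolutions. We use two elementary facts. First,
\begin{equation}\label{eq:membership}
\xi\in L\ \text{ and }\ \Prob(\zeta>t)=O(\Prob(\xi>t))\text{ as }t\to+\infty
\quad\Longrightarrow\quad\zeta\in L.
\end{equation}
Indeed, for large \(t\), the maximum of \(2k\) independent copies of \(\xi\) exceeds \(t\) with probability at least \(k\Prob(\xi>t)\). Thus \(\zeta\) is stochastically dominated by a constant plus finitely many copies of \(\xi\). Second, since \(\Prob(\Pi_u\geq1)\geq u/2\) for \(0<u\leq1\),
\begin{equation}\label{eq:poisson-tail}
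\Prob(\xi[u]>t)\geq\frac u2\Prob(\xi>t)\qquad(t\geq0,\ 0<u\leq1).
\end{equation}

For \(\xi\in L\), call a risk \(X\), or its law, \textit{\((\xi,u)\)-small} if \(|X|\st u+\xi[u]\). The sum of \(n\) independent \((\xi,u)\)-small risks is \((\xi,nu)\)-small.

Call a sequence of risks \((X_n)\) \textit{null} if every subsequence has a further subsequence along which independent copies of the \(|X_n|\) have a sum in \(L\). The following sequences are null.
\begin{enumerate}
\item[(a)] A sequence of \((\xi,u_n)\)-small risks with \(u_n\to0\). Along a subsequence with \(\sum u_n\leq1\), the sum is dominated by \(1+\xi[1]\).
\item[(b)] A sequence with all moments finite and \(\lVert X_n\rVert_k\to0\) for every \(k\). Along a diagonal subsequence, Minkowski's inequality shows that the sum has all moments finite.
\item[(c)] The termwise sum of two null sequences, with any joint laws. Pass to a subsequence that works for both, make the pairs independent across \(n\), and use \Cref{ass:domain}(i).
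\end{enumerate}

\begin{lemma}\label{lem:stacking}
If \((X_n)\) is null, then \(\Phi(X_n)\to0\). Consequently, for every \(\xi\in L\) and \(\varepsilon>0\), there is an integer \(s\geq1\) such that
\[
|\Phi(W_1+W_2+W_3+W_4+Z)|\leq\varepsilon
\]
whenever each \(W_i\) is \((\xi,1/s)\)-small, all moments of \(Z\) are finite, and \(\lVert Z\rVert_s\leq1/s\). The joint law of the five risks is arbitrary.
\end{lemma}

\begin{proof}[Proof of \Cref{lem:stacking}]
Suppose that \(\Phi(X_n)\not\to0\). After passing to a subsequence, we may assume that the \(\Phi(X_n)\) have one sign and are bounded away from zero, that the \(X_n\) are independent, and that \(\sum|X_n|\in L\). Summing over disjoint blocks of increasing length gives independent \(Y_n\) with \(\sum|Y_n|\in L\) and \(|\Phi(Y_n)|\to+\infty\).

For \(A\subseteq\mathbf N\), put \(Y_A\coloneqq\sum_{n\in A}Y_n\). The map \(A\mapsto\mathcal L(Y_A)\) is continuous from \(\{0,1\}^{\mathbf N}\) to \(\mathcal P\), and additivity gives
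\[
b(Y_A)\leq\Phi(Y_A)\leq\Phi(Y_{\mathbf N})-b(Y_{\mathbf N\setminus A}).
\]
Both bounds are finite Borel functions of \(A\). Hence there are a constant \(M\) and a Borel set \(\mathcal C\), of fair coin-tossing measure greater than \(1/2\), on which \(|\Phi(Y_A)|\leq M\). Flipping the \(n\)th coordinate preserves this measure, so \(\mathcal C\) contains two sets that differ only at \(n\). Then \(|\Phi(Y_n)|\leq2M\) for every \(n\), a contradiction.

If the second assertion failed for every \(s\), the counterexamples would form a null sequence by (a)--(c), contrary to the first.
\end{proof}

For a finite-dimensional subspace \(F\subseteq\B\), let \(\mathcal A_F\) be the convolution algebra of finite signed measures on \(F\) with all absolute moments finite. Let \(\mathcal J_s\) consist of the elements that annihilate every polynomial of degree at most \(s\). Equivalently, their Fourier transforms vanish to order at least \(s+1\) at zero. Thus \(\mathcal J_s\) is an ideal, and it contains every product of \(s+1\) elements of total mass zero. The next lemma is a quantitative form of the convolution quotient constructions in \citep{ruzsaSzekely1983,mattner1999}.

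\begin{lemma}\label{lem:quotient}
Let \(s\geq1\), \(\tau_1,\ldots,\tau_m\in\mathcal J_s\), and \(\eta>0\). There are probability measures \(\rho,\nu,\nu_1,\ldots,\nu_m\in\mathcal A_F\) such that, for every \(i\),
\[
(\delta_0+\tau_i)\nu\rho=\nu_i\rho
\qquad\text{and}\qquad
\int|x|^s\,\nu_i(dx)\leq\eta^s.
\]
\end{lemma}

\begin{proof}[Proof of \Cref{lem:quotient}]
Identify \(F\) with \(\R^d\). The norm \(N(\sigma)\coloneqq\int(1+|x|)^s\,|\sigma|(dx)\) is submultiplicative. Choose a real Schwartz function \(\chi\) whose Fourier transform equals one near zero, and put \(\chi_t(x)\coloneqq t^{-d}\chi(x/t)\) for \(t\geq1\). Let \(\sigma_i\) have density \(\int\chi_t(x-y)\,\tau_i(dy)\).

Expand \(\chi_t(x-y)\) in \(y\) to order \(s\). The measure \(\tau_i\) annihilates the Taylor polynomial, and the remainder is at most \(|y|^{s+1}\int_0^1\lVert\nabla^{s+1}\chi_t(x-\theta y)\rVert\,d\theta\) in absolute value. Therefore
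\[
N(\sigma_i)\leq\int(1+|y|)^{2s+1}\,|\tau_i|(dy)\int(1+|x|)^s\lVert\nabla^{s+1}\chi_t(x)\rVert\,dx=O(1/t).
\]
Put \(\gamma\coloneqq\sum_i|\sigma_i|\), take \(t\) so large that \(N(\gamma)<1\), and let \(g\coloneqq\sum_{k\geq0}\gamma^k\). We have \(g\in\mathcal A_F\), since \(\int|x|^n\,d\gamma^k\leq k^n\gamma(F)^{k-1}\int|x|^n\,d\gamma\) for \(k,n\geq1\). Moreover,
\[
(\delta_0+\sigma_i)g\geq(\delta_0-\gamma)g=\delta_0.
\]
As \(\sigma_i(F)=0\), both \(\nu\coloneqq g/g(F)\) and \(\nu_i\coloneqq(\delta_0+\sigma_i)\nu\) are probability measures. For large \(t\),
\[
\int|x|^s\,\nu_i(dx)\leq N(\nu_i)-1\leq\frac{1+N(\gamma)}{1-N(\gamma)}-1\leq\eta^s.
\]

Fix such a \(t\). Let \(\rho\) have density proportional to \(|h|^2\), where \(h\neq0\) is a Schwartz function whose Fourier transform is supported in a small ball about zero. If the ball is small enough, \(\widehat\chi_t=1\) on the support of \(\widehat\rho\). Then \(\sigma_i\rho=\tau_i\rho\), which proves the identity.
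\end{proof}

We now allow an infinite-dimensional component. In the next lemma, the number of copies of \(\lambda\) depends neither on \(m\) nor on \(F\).

\begin{lemma}\label{lem:background}
Let \(\lambda_1,\ldots,\lambda_m\) be positive measures on \(\B\) with sum \(\lambda\in\mathcal P\). For each \(i\), let \(\alpha_i,\alpha_i'\in\mathcal A_F\) be probability measures with the same moments up to order \(s\geq1\). Put \(\mu\coloneqq\sum_i\lambda_i\alpha_i\) and \(\mu'\coloneqq\sum_i\lambda_i\alpha_i'\). For every \(\eta>0\), there are \(\omega,\omega',\rho\in\mathcal P\) such that
\[
\mu\omega'\rho=\mu'\omega\rho,
\]
and each of \(\omega\) and \(\omega'\) is the law of a sum \(W+Z\) in which \(\mathcal L(W)=\lambda^{s+1}\), all moments of \(Z\) are finite, and \(\lVert Z\rVert_s\leq\eta\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:background}]
For a tuple \(\mathbf i\) of indices, let \(\lambda_{\mathbf i}\) be the product of the corresponding \(\lambda_i\). Define the signed measures
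\[
\sigma\coloneqq\lambda-\mu=\sum_i\lambda_i(\delta_0-\alpha_i)
\qquad\text{and}\qquad
Q\coloneqq\sum_{k=0}^s\lambda^{s-k}\sigma^k.
\]
Expanding \(Q\) expresses it as a sum, over \(s\)-tuples \(\mathbf i\), of \(\lambda_{\mathbf i}\) times an element of \(\mathcal A_F\). We have
\[
\mu Q=\lambda^{s+1}-\sigma^{s+1}
\qquad\text{and}\qquad
\mu'Q=\mu Q+\sum_i\lambda_i(\alpha_i'-\alpha_i)Q.
\]
Each \(\delta_0-\alpha_i\) has mass zero, and each \(\alpha_i'-\alpha_i\) lies in \(\mathcal J_s\). Hence, with sums over \((s+1)\)-tuples,
\[
\mu Q=\sum_{\mathbf i}\lambda_{\mathbf i}(\delta_0+\tau_{\mathbf i})
\qquad\text{and}\qquad
\mu'Q=\sum_{\mathbf i}\lambda_{\mathbf i}(\delta_0+\tau'_{\mathbf i}),
\]
where \(\tau_{\mathbf i},\tau'_{\mathbf i}\in\mathcal J_s\). Apply \Cref{lem:quotient} to all of these measures together, obtaining \(\rho,\nu,\nu_{\mathbf i},\nu'_{\mathbf i}\). Set \(\omega\coloneqq\sum\lambda_{\mathbf i}\nu_{\mathbf i}\) and \(\omega'\coloneqq\sum\lambda_{\mathbf i}\nu'_{\mathbf i}\). Then \(\omega\rho=\mu Q\nu\rho\) and \(\omega'\rho=\mu'Q\nu\rho\), so both sides of the asserted identity equal \(\mu\mu'Q\nu\rho\).

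To realize \(\omega\), draw \(\mathbf i\) with probability \(\lambda_{\mathbf i}(\B)\). Then draw \(W\) from the normalization of \(\lambda_{\mathbf i}\) and, conditionally independently, \(Z\) from \(\nu_{\mathbf i}\). The same construction works for \(\omega'\).
\end{proof}

\begin{lemma}\label{lem:calibration}
There are an integer \(r\geq0\) with \(L\subseteq L^r\) and bounded symmetric \(k\)-linear forms \(T_k\), \(1\leq k\leq r\), such that \(\Phi=\sum_{k=1}^r\kappa_{T_k}\) on simple risks.
\end{lemma}

\begin{proof}[Proof of \Cref{lem:calibration}]
Take \(s\) from \Cref{lem:stacking} with \(\xi=0\) and \(\varepsilon=1\), and fix a finite-dimensional \(F\). Suppose that two laws \(\alpha,\alpha'\in\mathcal A_F\) have the same moments up to order \(s\). Apply \Cref{lem:background} with \(m=1\), \(\lambda=\delta_0\), and \(\eta=1/(ns)\). By Minkowski's inequality and the choice of \(s\), \(n|\Phi(\omega)|=|\Phi(\omega^n)|\leq1\), and likewise for \(\omega'\). So \(|\Phi(\alpha)-\Phi(\alpha')|\leq2/n\) for every \(n\), and \(\Phi(\alpha)=\Phi(\alpha')\).

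On laws in \(\mathcal A_F\), therefore, \(\Phi\) is an additive function \(\varphi\) of the vector of the first \(s\) cumulant tensors. These vectors form a subsemigroup of \(\bigoplus_{k=1}^s\operatorname{Sym}^kF\), and \(\varphi\) extends additively to their differences. For \(x\in F\), the risk \(\Pi_tx\) has cumulant vector \(t(x,x^{\otimes2},\ldots,x^{\otimes s})\). Such vectors span the direct sum, because a linear functional that annihilates them defines a polynomial that vanishes identically. The function \(t\mapsto\Phi(\Pi_tx)\) is additive on \([0,+\infty)\) and continuous at zero by \Cref{lem:stacking}, so it is linear. It follows that \(\varphi\) is defined and linear on the whole direct sum.

In particular, \(g(x)\coloneqq\Phi(\Pi_1x)\) restricts on each \(F\) to a polynomial of degree at most \(s\) with no constant term, and this polynomial determines \(\varphi\). Polarizing its homogeneous parts gives symmetric \(k\)-linear forms \(T_k\) on \(\B\) such that \(g(x)=\sum_kT_k(x,\ldots,x)\) and \(\Phi=\sum_k\kappa_{T_k}\) on simple risks. By \Cref{lem:stacking}, \(g\) is bounded on some ball about zero. Each \(T_k(x,\ldots,x)\) is a fixed linear combination of the values \(g(jx/s)\), \(0\leq j\leq s\), so it is bounded on that ball. By polarization, \(T_k\) is bounded.

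Let \(r\) be the largest index with \(T_r\neq0\), or zero if there is none. Suppose that \(r\geq1\) and that some \(\xi\in L\) has \(\E[\xi^r]=+\infty\). For \(n\geq2\), let \(G_n\) be an event of probability \(1/n\) independent of \(\xi\), and choose a simple \(\xi_n\) with \(0\leq\xi_n\leq\xi\mathbf 1_{G_n}\) and \(\E[\xi_n^r]=1\). H\"older's inequality gives \(\E[\xi_n^k]\leq n^{k/r-1}\to0\) for \(1\leq k<r\). Thus \(\Phi(\xi_nx)\to T_r(x,\ldots,x)\) for every unit vector \(x\). But \(\xi_nx\) is \((\xi,2/n)\)-small by \eqref{eq:poisson-tail}, so the limit is zero. This contradicts \(T_r\neq0\), and so \(L\subseteq L^r\).
\end{proof}

Define \(D\coloneqq\Phi-\sum_{k=1}^r\kappa_{T_k}\) on \(\mathcal P\). It vanishes on simple risks. It also satisfies \Cref{ass:statistic}, so \Cref{lem:stacking} applies to it. For a function \(f\) on the nonnegative integers, write \(\Delta_hf(j)\coloneqq f(j+h)-f(j)\).

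\begin{lemma}\label{lem:differences}
For every \(\xi\in L\) there is an integer \(s\geq1\) such that, for every \(\varepsilon>0\), the following holds for all sufficiently small \(u>0\). Let \(\lambda_1,\ldots,\lambda_m\) be positive measures whose sum \(\lambda\) is a \((\xi,u)\)-small law, let \(v_i\in\B\), and let \(\theta_i\) be finitely supported laws. Put
\[
\mu_j\coloneqq\sum_{i=1}^m\lambda_i\delta_{v_i}\theta_i^j
\qquad\text{and}\qquad
f(j)\coloneqq D(\mu_j).
\]
Then \(|\Delta_h^{s+1}f(j)|\leq\varepsilon\) for all integers \(j,h\geq0\).
\end{lemma}

Taking the \(\theta_i\) to be point masses covers \(f(j)=D(W+jV)\), where \(W\) is \((\xi,u)\)-small and \(V\) is any simple risk on the same probability space.

\begin{proof}[Proof of \Cref{lem:differences}]
Take \(s\) from \Cref{lem:stacking}, applied to \(D\) and \(\xi\) with bound one, and put \(d\coloneqq2^s\). List the numbers \(j+lh\), \(0\leq l\leq s+1\), each with multiplicity \(\binom{s+1}l\). Let \(a_1,\ldots,a_d\) be the entries with \(l\) even, and \(a_1',\ldots,a_d'\) those with \(l\) odd. For \(\mu\coloneqq\prod_l\mu_{a_l}\) and \(\mu'\coloneqq\prod_l\mu_{a_l'}\), additivity gives
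\[
|\Delta_h^{s+1}f(j)|=|D(\mu)-D(\mu')|.
\]
Since \(\Delta_h^{s+1}\) annihilates polynomials of degree at most \(s\), the two lists have the same power sums up to order \(s\). By Newton's identities, every symmetric polynomial of degree at most \(s\) takes the same value on both.

Reordering the factors does not change \(\mu\). Averaging over all permutations \(\pi\) of \(\{1,\ldots,d\}\) gives
\[
\mu=\sum_{\mathbf i\in\{1,\ldots,m\}^d}\lambda_{\mathbf i}\alpha_{\mathbf i},
\qquad\text{where}\qquad
\alpha_{\mathbf i}\coloneqq\frac1{d!}\sum_\pi\prod_{l=1}^d\delta_{v_{i_l}}\theta_{i_l}^{a_{\pi(l)}}.
\]
In the same way \(\mu'=\sum\lambda_{\mathbf i}\alpha'_{\mathbf i}\). The cumulants of each product in this display are affine functions of \((a_1,\ldots,a_d)\), and a moment of order at most \(s\) is a polynomial of degree at most \(s\) in the cumulants. Each such moment of \(\alpha_{\mathbf i}\) is therefore a symmetric polynomial of degree at most \(s\) in \((a_1,\ldots,a_d)\). So \(\alpha_{\mathbf i}\) and \(\alpha'_{\mathbf i}\) have the same moments up to order \(s\). All these laws lie in one finite-dimensional subspace, and \(\sum\lambda_{\mathbf i}=\lambda^d\).

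Choose an integer \(n\geq2/\varepsilon\), and suppose that \(u\leq1/(nds(s+1))\). Apply \Cref{lem:background} with \(\eta=1/(ns)\). Then \(\omega^n\) is the law of a sum \(W+Z\) in which \(\mathcal L(W)=\lambda^{nd(s+1)}\) is \((\xi,1/s)\)-small, all moments of \(Z\) are finite, and \(\lVert Z\rVert_s\leq1/s\). Hence \(|D(\omega)|\leq1/n\), and likewise \(|D(\omega')|\leq1/n\). Finally, \(|D(\mu)-D(\mu')|=|D(\omega)-D(\omega')|\leq\varepsilon\).
\end{proof}

The next lemma is the central estimate. Its threshold \(t_0\) may depend on the risk, and nothing is assumed below that threshold.

\begin{lemma}\label{lem:thin-tails}
For every \(\xi\in L\) and \(\varepsilon_0>0\), there is a \(c>0\) with the following property. If \(Y\) is a risk and, for some \(t_0>0\), \(\Prob(|Y|>t)\leq c\Prob(\xi>t)\) for all \(t\geq t_0\), then \(|D(Y)|\leq\varepsilon_0\).
\end{lemma}

\begin{proof}[Proof of \Cref{lem:thin-tails}]
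Replacing \(\xi\) by \(\xi+\Pi_1\), we may assume that \(\xi\) is unbounded. Take \(s\) from \Cref{lem:differences}, and put \(\varepsilon\coloneqq\varepsilon_0/(s!+2)\). Choose \(u\in(0,1]\) so that the conclusion of \Cref{lem:differences} holds and, by \Cref{lem:stacking}, \(|D|\leq\varepsilon\) on every sum of at most four \((\xi,u)\)-small risks. In this proof, \textit{small} means \((\xi,u)\)-small. Set \(c\coloneqq u/4\).

Let \(Y\) and \(t_0\) be as in the statement, and fix an integer \(n\geq s\max\{1,t_0/u\}\). For each integer \(k\geq1\), we construct risks \(X_0,X_1,\ldots\) as follows.

Laws on \(\B\) are tight, so there is a compact set \(K\) such that
\begin{equation}\label{eq:compact}
\Prob(Y\notin K)\leq\min\left\{c\Prob(\xi>t_0),\ \Prob(\Pi_u=k+1)\Prob(\xi>kt_0)\right\}.
\end{equation}
Put \(I\coloneqq\mathbf 1_{\{Y\notin K\}}\). Let \(Z_1,Z_2,\ldots\) be independent of each other and of \(Y\), with the conditional law of \(Y\) given \(Y\in K\). Since \(\Prob(Y\in K)\geq1/2\),
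\begin{equation}\label{eq:conditional-tail}
\Prob(|Z_1|>t)\leq\frac u2\Prob(\xi>t)\qquad(t\geq t_0).
\end{equation}

Put \(\eta\coloneqq u/(2k)\). Choose a Borel map \(\phi\colon K\to K\) with finite range such that \(|\phi(z)|\leq|z|\) and \(|\phi(z)-z|\leq\eta\).\footnote{Partition \(K\) into finitely many Borel sets of diameter at most \(\eta\), and send each set to a point of least norm in its closure.} For an integer \(N\), let \(J\) be uniform on \(\{1,\ldots,N\}\) and independent of \(\mathcal G\coloneqq\sigma(Y,Z_1,\ldots,Z_N)\). Given \(\mathcal G\), the law of \(\phi(Z_J)\) is the empirical law of \(\phi(Z_1),\ldots,\phi(Z_N)\). Because \(\phi\) has finite range, the expected total variation distance from this law to \(\mathcal L(\phi(Z_1))\) tends to zero as \(N\to+\infty\). Fix a large \(N\). Maximal coupling, conditionally on \(\mathcal G\), then gives a risk \(U\) that has the law of \(\phi(Z_1)\), is independent of \(\mathcal G\), and satisfies
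\begin{equation}\label{eq:coupling}
\Prob(U\neq\phi(Z_J))\leq\Prob(\xi[u]>k\diam K).
\end{equation}

Next choose \(\psi\) in the same way as \(\phi\), but with accuracy \(\eta/N\), and put \(Z_l^\circ\coloneqq Z_l-\psi(Z_l)\). Let \(U_1,U_2,\ldots\) be copies of \(U\), independent of each other and of everything else. Define
\begin{align*}
W&\coloneqq IY+(1-I)Z_1^\circ+Z_2^\circ+\cdots+Z_N^\circ,
&V&\coloneqq(1-I)\psi(Z_J),\\
H_j&\coloneqq j(1-I)(U-\psi(Z_J)),
&H_j'&\coloneqq I(U_1+\cdots+U_j),
\end{align*}
and set \(X_j\coloneqq W+V+H_j+H_j'\) and \(f_k(j)\coloneqq D(X_j)\).

\begin{claim}
The risks \(W\) and \(sV/n\) are small, and so are \(H_j\) and \(H_j'\) for \(j\leq k\).
\end{claim}

\begin{proof}
By \eqref{eq:compact} and the hypothesis on \(Y\), \(\Prob(I|Y|>t)\leq c\Prob(\xi>t)\) for every \(t\geq0\). Thus \(I|Y|\st\xi[u]\) by \eqref{eq:poisson-tail}. As \(|W|\leq\eta+I|Y|\), the risk \(W\) is small.

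For \(t\geq u\), we have \(nt/s\geq\max\{t,t_0\}\). Since \(|V|\leq|Z_J|\), \eqref{eq:conditional-tail} and \eqref{eq:poisson-tail} give \(\Prob(s|V|/n>t)\leq\Prob(\xi[u]>t)\) for these \(t\). So \(sV/n\) is small.

For \(j\leq k\), we have \(|H_j|\leq2k\eta+(k\diam K)\mathbf 1_{\{U\neq\phi(Z_J)\}}\), so \(H_j\) is small by \eqref{eq:coupling}. Finally, \eqref{eq:conditional-tail} implies \(|U|\st t_0+\xi\). With independent copies \(\xi_l\) of \(\xi\), \eqref{eq:compact} gives, for \(t\geq0\),
\begin{align*}
\Prob(|H_j'|>t)&\leq\Prob(\Pi_u=k+1)\Prob(\xi_{k+1}>kt_0)\Prob(kt_0+\xi_1+\cdots+\xi_k>t)\\
&\leq\Prob(\xi[u]>t).\qedhere
\end{align*}
\end{proof}

We first evaluate \(f_k\) at zero and one. On \(\{I=0\}\) we have \(X_0=Z_J+\sum_{l\neq J}Z_l^\circ\), and on \(\{I=1\}\) we have \(X_0=Y+\sum_{l=2}^NZ_l^\circ\). So \(X_0\) has the law of the independent sum of \(Y\) and \(\sum_{l=2}^NZ_l^\circ\). The latter has norm at most \(\eta\), and so is small. Also, \(X_1=W+(1-I)U+IU_1\). The simple risk \((1-I)U+IU_1\) is independent of \(\mathcal G\), and hence of \(W\). Therefore \(f_k(1)=D(W)\), and
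\begin{equation}\label{eq:endpoints}
|f_k(0)-D(Y)|\leq\varepsilon
\qquad\text{and}\qquad
|f_k(1)|\leq\varepsilon.
\end{equation}

Partition the probability space according to the finitely many values of \((I,U,\psi(Z_J))\). This writes \(\mathcal L(X_j)\) in the form required by \Cref{lem:differences}. Here \(\lambda_i\) is the law of \(W\) restricted to the \(i\)th cell, \(v_i\) is the value of \(V\), and \(\theta_i\) is the point mass at \(U-\psi(Z_J)\) if \(I=0\) and is \(\mathcal L(U_1)\) if \(I=1\). Consequently,
\begin{equation}\label{eq:almost-polynomial}
|\Delta_h^{s+1}f_k(j)|\leq\varepsilon\qquad(j,h\geq0).
\end{equation}

To bound \(f_k\), fix \(j\leq k\) and put \(g(i)\coloneqq D(W+i(V+H_j+H_j')/n)\). For \(0\leq i\leq s\), the argument of \(D\) is a sum of four small risks, so \(|g(i)|\leq\varepsilon\). \Cref{lem:differences} gives \(|\Delta_1^{s+1}g|\leq\varepsilon\), and induction yields \(|g(i)|\leq2^{(s+1)i}\varepsilon\). Taking \(i=n\), we get \(|f_k(j)|\leq2^{(s+1)n}\varepsilon\) for all \(j\leq k\). This bound does not depend on \(k\). A subsequence of \((f_k)\) therefore converges pointwise to a bounded function \(f\) that satisfies \eqref{eq:endpoints} and \eqref{eq:almost-polynomial}.

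We finish with the argument behind Marchaud's inequality \citep[Chapter~2]{devoreLorentz1993}. For \(m\geq1\), let \(w_m\coloneqq\sup_{j,h}|\Delta_h^mf(j)|\), which is finite. The identity
\[
\Delta_{2h}^mf(j)-2^m\Delta_h^mf(j)=\sum_{i=0}^m\binom mi\left(\Delta_h^mf(j+ih)-\Delta_h^mf(j)\right)
\]
implies \(2^mw_m\leq w_m+m2^{m-1}w_{m+1}\), and hence \(w_m\leq mw_{m+1}\). Thus \(|f(1)-f(0)|\leq w_1\leq s!\,\varepsilon\). With \eqref{eq:endpoints}, this gives \(|D(Y)|\leq(s!+2)\varepsilon=\varepsilon_0\).
\end{proof}

In particular, \(D(Y)=0\) whenever \(\Prob(|Y|>t)=o(\Prob(\xi>t))\) for some \(\xi\in L\). This applies to every \(Y\) with all moments finite, since we may take \(\Prob(\xi>t)=\Prob(|Y|>t)^{1/2}\).

Let \(\mathcal M\) be the cone of nonnegative multiples of laws in \(\mathcal P\). For \(\gamma\in\mathcal M\), write \(\overline\gamma(t)\coloneqq\gamma(\{|x|>t\})\). By \eqref{eq:membership}, \(\mathcal M\) is closed under sums, convolutions, and passage to smaller positive measures. We have
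\begin{equation}\label{eq:product-tail}
\overline{\gamma\gamma'}(t)\leq\gamma(\B)\overline{\gamma'}(t/2)+\gamma'(\B)\overline\gamma(t/2).
\end{equation}
The compound Poisson law \(\Poi(\gamma)\coloneqq e^{-\gamma(\B)}\sum_{j\geq0}\gamma^j/j!\) belongs to \(\mathcal P\) by \Cref{ass:domain}.

\begin{lemma}\label{lem:poisson}
For every \(\mu\in\mathcal P\), \(D(\mu)=D(\Poi(\mu))\). Moreover, \(D\) is a tail term.
\end{lemma}

\begin{proof}[Proof of \Cref{lem:poisson}]
The map \(\Lambda(\gamma)\coloneqq D(\Poi(\gamma))\) satisfies \(\Lambda(\gamma+\gamma')=\Lambda(\gamma)+\Lambda(\gamma')\) on \(\mathcal M\). By \Cref{lem:stacking}, \(\Lambda(t\gamma)\to0\) as \(t\downarrow0\), so \(\Lambda(t\gamma)=t\Lambda(\gamma)\) for all \(t\geq0\). If \(\gamma\) has bounded support, then \(\Poi(\gamma)\) has all moments finite, and \(\Lambda(\gamma)=0\). It therefore suffices to prove that \(D=\Lambda\) on \(\mathcal P\).

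In this proof, evaluate \(D\) at a nonzero element of \(\mathcal M\) by first normalizing it. This preserves additivity under convolution. Call a sequence \((\gamma_n)\) in \(\mathcal M\) with bounded masses \textit{controlled} if, for some unbounded \(\xi\in L\), the numbers
\[
\limsup_{t\to+\infty}\frac{\overline{\gamma_n}(t)}{\Prob(\xi>t)}
\]
are bounded in \(n\). Call it \textit{thin} if \(\xi\) can be chosen so that they also tend to zero. By \eqref{eq:product-tail}, both properties are preserved by termwise sums and convolutions, and the convolution of two controlled sequences whose masses tend to zero is thin. By \Cref{lem:thin-tails}, \(D\) tends to zero along any thin sequence whose masses tend to one. We suppress the index \(n\) from now on.

\begin{claim}
Let \(\alpha\) be a sequence of laws, each with bounded support. Let \(\beta\) be controlled and \(\gamma\) thin, both with masses tending to zero. Then \(D(\alpha+\beta+\gamma)-D(\alpha+\beta)\to0\).
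\end{claim}

\begin{proof}
Convolving with the signed measure \(\tau\coloneqq\alpha^2-\alpha\beta+\beta^2+\beta\gamma\) gives
\begin{align*}
\omega&\coloneqq(\alpha+\beta)\tau=\alpha^3+\beta^3+\alpha\beta\gamma+\beta^2\gamma,\\
\omega'&\coloneqq(\alpha+\beta+\gamma)\tau=\alpha^3+\beta^3+\alpha^2\gamma+2\beta^2\gamma+\beta\gamma^2.
\end{align*}
Both measures are positive, and their masses tend to one. Since \(\alpha\) is thin, the rules above show that every term on the right is thin. As \((\alpha+\beta+\gamma)\omega=(\alpha+\beta)\omega'\), the difference in the claim equals \(D(\omega')-D(\omega)\), which tends to zero.
\end{proof}

Fix \(\mu\in\mathcal P\), and consider only \(n\) with \(\overline\mu(n)\leq1/2\). Let \(\alpha\) and \(\beta\) be the restrictions of \(\mu/(1-\overline\mu(n))\) to \(\{|x|\leq n\}\) and to its complement. Then \(\alpha\) is a law, and \(\beta\leq2\mu\) is controlled with mass tending to zero. The law \(\rho\coloneqq n^{-1}\sum_{j=0}^{n-1}\alpha^j\) has bounded support and satisfies
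\[
\rho\beta+\frac1n\alpha^n\beta=\rho\alpha\beta+\frac1n\beta.
\]
On each side, the first term is controlled and the second is thin. Two applications of the claim, with \(\rho\alpha\) as the bounded law, give
\[
D(\mu)=D(\rho\alpha+\rho\beta)=D(\rho\alpha+\rho\alpha\beta)+o(1)=D(\delta_0+\beta)+o(1).
\]
The outer equalities use \(D(\rho)=D(\rho\alpha)=0\).

Next, \(\Poi(\beta)\) is proportional to \(\delta_0+\beta+\beta\beta'\), where \(\beta'\coloneqq\sum_{j\geq2}\beta^{j-1}/j!\). The sequence \(\beta'\leq e^2\Poi(2\mu)\) is controlled and its mass tends to zero, so \(\beta\beta'\) is thin. A third application of the claim gives \(D(\mu)=\Lambda(\beta)+o(1)\). Finally, \(\Lambda(\beta)=\Lambda(\alpha+\beta)=\Lambda(\mu)/(1-\overline\mu(n))\to\Lambda(\mu)\).
\end{proof}

\begin{proof}[Proof of \Cref{thm:decomposition}]
\Cref{lem:calibration,lem:poisson} give the decomposition with \(S\coloneqq D\). If \(L\) has slack, then \(D=0\) by \Cref{lem:thin-tails}.

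Suppose instead that \(\Phi\), and hence \(D\), is Borel. Fix a risk \(X\). For a set \(A\) of nonnegative integers, put
\[
f(A)\coloneqq D\left(X\mathbf 1_{\{\lfloor|X|\rfloor\in A\}}\right).
\]
The law in this expression depends continuously on \(A\) in the product topology, so \(f\) is Borel. Because \(D\) is affine and zero on bounded risks, \(f\) is finitely additive and zero on finite sets. In particular, finite changes to \(A\) do not affect \(f(A)\).

The topological zero-one law \citep[Theorem~8.47]{kechris1995} says that a Borel subset of Cantor space that is invariant under finite changes is meager or comeager. Applying it to the sets \(\{f<a\}\) with \(a\) rational shows that \(f\) equals a constant \(v\) on a comeager set. Now consider the product space of colorings of the nonnegative integers with \(m\geq2\) colors. The map that sends a coloring to one of its color classes is continuous and open, so it pulls comeager sets back to comeager sets. By the Baire category theorem, some coloring has \(f=v\) on every class. Thus \(D(X)=mv\). Taking \(m=2\) and \(m=3\) gives \(D(X)=0\).
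\end{proof}

\section{Nonnegative statistics and certainty equivalents}

\begin{proof}[Proof of \Cref{thm:nonnegative}]
Let \(R\) be additive and nonnegative. Then \(\Phi(X)\coloneqq R(X-\E[X])\) satisfies \Cref{ass:statistic} with \(b=0\). Decompose it by \Cref{thm:decomposition}, taking \(T_r\neq0\) if \(r\geq1\), and set \(T_k\coloneqq0\) for \(k>r\). Since \(\Phi\) vanishes on point masses, \(T_1=0\).

Suppose that \(r\geq3\), and choose \(x\) with \(T_r(x,\ldots,x)\neq0\). For a Bernoulli variable \(\xi\), the function \(a\mapsto\Phi(a\xi x)\) is a nonnegative polynomial of degree at most \(r\). Its coefficient of \(a^r\) is thus nonnegative, and equals \(T_r(x,\ldots,x)\) times the \(r\)th cumulant of \(\xi\). If \(\Prob(\xi=1)=e^t/(1+e^t)\), this cumulant is \(h^{(r)}(t)\), where \(h(t)\coloneqq\log(1+e^t)\). But \(h^{(r-1)}\) is not identically zero and tends to zero at \(\pm\infty\), so \(h^{(r)}\) takes both signs. This contradiction shows that \(r\leq2\).

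Put \(q(x)\coloneqq T_2(x,x)\), so that \(q=0\) unless \(L\subseteq L^2\). For centered \(X\), we get \(R(X)=\E[q(X)]+S(X)\). In particular, \(q(x)=R((\delta_x+\delta_{-x})/2)\geq0\). This formula determines \(q\), and hence \(S\) on \(\mathcal P_0\). It then determines \(S\) on \(\mathcal P\), because tail terms are unchanged by translation. For any risk \(X\), with \(X_n\coloneqq X\mathbf 1_{\{|X|>n\}}\),
\[
S(X)=S(X_n)=\Phi(X_n)-\E[q(X_n-\E[X_n])]\geq-\E[q(X_n)]\longrightarrow0.
\]
So \(S\geq0\). The assertion about slack is part of \Cref{thm:decomposition}. For the converse, both terms of the displayed formula in the theorem are nonnegative and additive on \(\mathcal P_0\).
\end{proof}

\begin{proof}[Proof of \Cref{cor:dichotomy}]
Given \(\zeta\in L^p\), choose \(t_n\uparrow+\infty\) with \(\E[(1+\zeta^p)\mathbf 1_{\{\zeta>t_n\}}]\leq2^{-n}\). Let the law of \(\xi\) have density proportional to \(1+\#\{n\colon t_n<x\}\) with respect to the law of \(\zeta\). Then \(\xi\in L^p\) and \(\Prob(\zeta>t)=o(\Prob(\xi>t))\), so \(L^p\) has slack. Since \(L^p\subseteq L^2\) exactly when \(p\geq2\), \Cref{thm:nonnegative} gives the formulas. Monotonicity follows because \(q\) is the increasing limit of the nonnegative Lipschitz convex functions \(x\mapsto\inf_y\{q(y)+n|x-y|\}\).
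\end{proof}

\begin{proof}[Proof of \Cref{cor:certainty-equivalent}]
Additivity gives \(C(\delta_0)=0\) and \(C(X)=a(\E[X])+C(X-\E[X])\). The restriction of \(-C\) to \(\mathcal P_0\) is additive and nonnegative, so \Cref{cor:dichotomy} applies to it.
\end{proof}

\section{Domains and tail terms}

We first justify the list of domains given after \Cref{ass:domain}. The argument is the standard one based on the inequality of \citet{hoffmannJorgensen1974}.

\begin{proposition}\label{prop:domains}
If \(L\) satisfies \Cref{ass:domain}\textup{(i)} and \(L^p\subseteq L\subseteq L^1\) for some finite \(p\), then it satisfies all of \Cref{ass:domain}.
\end{proposition}

\begin{proof}[Proof of \Cref{prop:domains}]
Condition (ii) is immediate, and the proof of \eqref{eq:membership} did not use (iii). Let \(\xi\in L\), and view \(\xi[1]\) as the terminal value of a compound Poisson process. If this value exceeds \(3t\), then either some jump exceeds \(t\), or the process gains more than \(t\) after first exceeding \(t\). By the strong Markov property,
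\[
\Prob(\xi[1]>3t)\leq\Prob(\xi>t)+\Prob(\xi[1]>t)^2.
\]
Iteration and Markov's inequality give \(\Prob(\xi[1]>3^kt)\leq C_k\Prob(\xi>t)+(\E[\xi]/t)^{2^k}\) for constants \(C_k\). When \(2^k>p\), the last term is, for large \(t\), the tail of some \(\zeta\in L^p\). Now apply \eqref{eq:membership} with \(3^k(\xi+\zeta)\in L\).
\end{proof}

The next result describes nonnegative tail terms by an invariance property and shows that they occur. The example combines the tail statistics of \citet{fritzMuTamuz2026} with the logarithmic averaging of \citet{dixmier1966}.

\begin{proposition}\label{prop:tail-terms}
Under \Cref{ass:domain}, let \(S\) be a nonnegative affine statistic on \(\mathcal P\) that vanishes on bounded risks. Then \(S\) is a tail term if and only if adding an independent bounded risk never changes its value. Moreover, if \(p>1\) and \(L=\{\xi\colon\sup_{t>0}t^p\Prob(\xi>t)<+\infty\}\), then for every free ultrafilter \(\mathcal U\) on \(\mathbf N\),
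\[
S(X)\coloneqq\lim_{n\to\mathcal U}\frac1{\log n}\int_1^nt^{p-1}\Prob(|X|>t)\,dt
\]
is a nonzero nonnegative tail term that is monotone in convex order.
\end{proposition}

\begin{proof}[Proof of \Cref{prop:tail-terms}]
Tail terms have the stated invariance by definition. Conversely, assume it, and extend \(S\) to \(\mathcal M\) by positive homogeneity. Split two laws as \(\mu=\alpha_n+\beta_n\) and \(\mu'=\alpha_n'+\beta_n'\), by restriction to \(\{|x|\leq n\}\) and to its complement. Then
\[
S(\mu\mu')=\alpha_n'(\B)S(\mu)+\alpha_n(\B)S(\mu')+S(\beta_n\beta_n').
\]
Along a subsequence on which the masses of \(\beta_n\) and \(\beta_n'\) are summable, \eqref{eq:product-tail} and \eqref{eq:membership} give \(\sum\beta_n\beta_n'\in\mathcal M\). Nonnegativity implies \(\sum S(\beta_n\beta_n')\leq S(\sum\beta_n\beta_n')<+\infty\). Passing to the limit along this subsequence yields \(S(\mu\mu')=S(\mu)+S(\mu')\).

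The displayed example is finite, nonnegative, affine, and zero on bounded risks. It equals one when \(\Prob(|X|>t)=t^{-p}\) for \(t\geq1\). Adding a risk bounded by \(M\) changes the integral by at most \(2M\E[(|X|+M)^{p-1}]<+\infty\), so \(S\) is a tail term. Since \(\E[(|X|-t)^+]=O(t^{1-p})\), integration by parts gives
\[
\int_1^nt^{p-1}\Prob(|X|>t)\,dt=(p-1)\int_1^nt^{p-2}\E[(|X|-t)^+]\,dt+O(1).
\]
Each function \(x\mapsto(|x|-t)^+\) is Lipschitz and convex, which proves monotonicity.
\end{proof}

Finally, \Cref{ass:domain}(ii) cannot be omitted. The class of variables with all exponential moments finite satisfies (i) and (iii). On its centered risks, \(X\mapsto\log\E[e^{\ell(X)}]\) is additive and nonnegative for every nonzero \(\ell\in\B^*\). Its value at \((\delta_x+\delta_{-x})/2\) is \(\log\cosh\ell(x)\), which is not quadratic. We do not settle the intermediate domains, such as those defined by stretched exponential moments.

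\end{document}
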